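\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{classlist}[theorem]{Classification list}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\OO{{\mathcal O}}
\def\Pic{{\rm Pic}}
\def\Cl{{\rm Cl}}
\def\Sing{{\rm Sing}}
\def\Hom{{\rm Hom}}

\title{On locally factorial Fano threefolds of higher Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Mori--Mukai classification to locally factorial Fano threefolds with arbitrary singularities. Besides degenerations of smooth Fano threefolds, we obtain three sporadic types and one infinite series.
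\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the classification of \emph{locally factorial Fano varieties}. These are the normal complex projective varieties $X$ such that every Weil divisor is Cartier and $-K_X$ is ample. B\"auerle and Mauz~\cite{BM} classified them in dimension four under three assumptions: Picard number two, a torus action of complexity one and a hypersurface Cox ring. Many of their varieties are smoothable. Others are not even log terminal, and infinite series appear. We determine what happens in dimension three for any Picard number $\rho\ge 2$, with no assumption on torus actions, Cox rings or singularities.

Mori and Mukai~\cite{MM} showed that the smooth Fano threefolds with $\rho\ge2$ form $88$ families. For terminal locally factorial threefolds, Cutkosky~\cite{Cu} described the extremal contractions, and Namikawa~\cite{Na} proved that the Fano ones are smoothable; see~\cite{Te} for recent smoothing results for isolated singularities. Ishii~\cite{Is} treated isolated non-rational singularities. Druel~\cite{Dr} and Ou~\cite{Ou} classified the locally factorial canonical Fano threefolds on which all effective divisors are nef, for $\rho=3$ and, assuming isolated singularities, for $\rho=2$. We allow singular curves of any kind. Then small contractions can occur, and they turn out to be the only new feature.

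\begin{mainthm}\label{thm:main}
Let $X$ be a locally factorial Fano threefold with $\rho(X)\ge2$.
\begin{enumerate}
\item If $X$ has no small contraction, then $X$ is a fibre of a flat projective morphism of smooth varieties whose general fibre belongs to one of the $88$ Mori--Mukai families.
\item If $X$ has a small contraction, then $\rho(X)=2$ and $X$ is a del Pezzo fibration which is singular along a section. It belongs to one of three sporadic types, with $-K_X^3=10,14,16$, or to one infinite series, with $-K_X^3=2a+2$ and $a\ge2$.
\end{enumerate}
All types in {\rm(2)} occur. A variety as in {\rm(2)} is smoothable if and only if it belongs to the series, $a=2$ holds and the general fibre is an elliptic cone.
\end{mainthm}

The varieties in (2) are hypersurfaces in toric fourfolds. Classification list~\ref{list} gives their weights and degrees.

\begin{corollary}
A locally factorial Fano threefold with $\rho\ge2$ is a local complete intersection with $\rho\le10$. It satisfies $-K_X^3\le62$ unless it belongs to the infinite series.
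\end{corollary}

We do not treat Picard number one and index one. There, the classification is known for terminal singularities, and its extension to canonical ones is left open in~\cite{BKM}. Our proof does not depend on such an extension.

From Mori and Mukai we take the reduction to primitive varieties and the use of the identity $c_1c_2=24$. If a primitive $X$ has an extremal ray of fibre type, then we find its equations. If not, then $X$ has canonical singularities, and the main task is to rule out small rays. We flip them and exclude each possible end of the resulting minimal model program by means of an anticanonical K3 surface.

Section~\ref{sec:back} sets up the theory of extremal contractions without assuming log terminal singularities. Section~\ref{sec:smooth} shows that smoothability passes to blow-ups. Sections~\ref{sec:fib} and~\ref{sec:bir} contain the two cases of the proof. In Section~\ref{sec:list} we give the list, prove existence, decide smoothability and compare with earlier classifications.

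\section{Background on extremal contractions}\label{sec:back}

Unless stated otherwise, $X$ is a locally factorial Fano threefold and $L:=-K_X$. The \emph{degree} of a curve is taken with respect to $L$. Pullbacks are often denoted by the same letter. Let $W\subset X$ be the subscheme defined by the multiplier ideal $\mathcal J$ of $X$. It is supported on the non-canonical locus, so $\dim W\le1$.

We use two facts on del Pezzo varieties. A normal Gorenstein del Pezzo surface has Du Val singularities or is a cone over an elliptic curve~\cite{HW}. Next, let $(V,H)$ be a polarized integral Gorenstein variety of dimension $n$ with $K_V=(1-n)H$ and $H^i(V,tH)=0$ for $0<i<n$ and all $t$. For $d=H^n=1,2,3,4$, it is a sextic in $\PP(1^n,2,3)$, a quartic in $\PP(1^{n+1},2)$, a cubic or an intersection of two quadrics, respectively, and it avoids the ambient singularities. For $d\ge3$, the system $|H|$ embeds $V$ into $\PP^{d+n-2}$; see~\cite[\S6]{Fj}.

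\begin{proposition}\label{prop:cone}
Let $M$ be a divisor on $X$.
\begin{enumerate}
\item If $M+L$ is nef and big, then $H^i(X,M)\cong H^i(W,M)$ for $i>0$. If $M$ is nef, then these groups vanish.
\item The cone of curves is rational polyhedral, nef divisors are semiample and $\Pic(X)$ is torsion-free. For the contraction $f$ of a face, numerically $f$-trivial line bundles descend, and $R^if_*\OO(M)=0$ for $i>0$ and $f$-nef $M$.
\item $X$ and the targets of its birational contractions are Cohen--Macaulay.
\end{enumerate}
\end{proposition}

\begin{proof}
Nadel vanishing for $\mathcal J(M)$ gives the isomorphism in (1). Suppose $H^1(\OO_X)\neq0$. Then there is a non-constant morphism to an abelian variety. Let $X\to T$ be its Stein factorization. As $K_T$ is effective, $\dim T\le2$. Let $\Gamma$ be $T$ if $T$ is a curve, and a general very ample curve in $T$ otherwise. The preimage $X_\Gamma$ is normal and $-K_{X_\Gamma/\Gamma}$ is ample. The general fibre is $\PP^1$ or a normal Gorenstein del Pezzo surface, hence log canonical. But for a fibration over a curve with log canonical general fibre, the relative anticanonical divisor is never ample~\cite[Thm.~3.1]{ADK}. Hence $H^1(\OO_W)=H^1(\OO_X)=0$. On a projective scheme of dimension at most one with $H^1(\OO)=0$, nef line bundles are globally generated and have no $H^1$; see~\cite[\S\S10--11]{Li}. This proves (1).

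The non-lc scheme of $X$ is a subscheme of $W$. By the cone theorem for arbitrary singularities~\cite[Thm.~1.1]{Fn}, the cone of curves is generated by the components of $W$ and finitely many further curves. By~\cite[Thm.~13.1]{Fn}, all large multiples of a nef $M$ are free, because their restrictions to the non-lc scheme are. Together with (1), this gives (2) in the usual way.

Let $Y$ be $X$ or the target of a birational contraction, and let $\pi\colon\tilde X\to Y$ be a resolution dominating $X$. Since $\Cl(X)=\Pic(X)$ is finitely generated, $H^1(\OO_{\tilde X})=0$. Also $H^2(\OO_Y)=0$. So $R^1\pi_*\OO_{\tilde X}$ has no global sections. For $y\in Y$, the dual form of Grauert--Riemenschneider vanishing gives $H^i_{\pi^{-1}(y)}(\OO_{\tilde X})=0$ for $i<3$. Thus $H^2_y(\OO_Y)\cong H^0_y(R^1\pi_*\OO_{\tilde X})=0$.
\end{proof}

By Serre duality, there is a linear form $c$ on $\Pic(X)$ with
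\begin{equation}\label{eq:rr}
\chi(M)=\tfrac1{12}M(M+L)(2M+L)+\tfrac1{12}c(M)+1,\qquad c(L)=24 .
\end{equation}
Adding $\chi(M)$ and $\chi(-M)$ shows that $LM^2$ is even. For $M$ not proportional to $L$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
(L^2M)^2>L^3\cdot LM^2 .
\end{equation}

The next two statements follow the approach of Mori and Cutkosky~\cite{Cu}.

\begin{lemma}\label{lem:fibre}
Let $f\colon V\to Y$ be a projective birational morphism of normal Cohen--Macaulay threefolds with $R^if_*\OO_V=0$ for $i>0$, such that $-K_V$ is $\QQ$-Cartier and $f$-ample. Let $C$ be a component of a one-dimensional fibre.
\begin{enumerate}
\item If $K_V$ is Cartier at the generic point of $C$, then $K_V\cdot C\ge-1$.
\item If $K_V$ is Cartier along the fibre, then $C\cong\PP^1$ is its only component, $K_V\cdot C=-1$, and two sections generate $-K_V$ near $C$. If moreover $C\not\subset\Sing(V)$, then $Y$ is smooth at $f(C)$.
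\end{enumerate}
\end{lemma}

\begin{proof}
Duality gives $Rf_*\omega_V=\omega_Y$. So $H^1(\OO_\Gamma)=H^1(\omega_V\otimes\OO_\Gamma)=0$ for all subschemes $\Gamma$ of the fibre. Thus $C\cong\PP^1$, and the degree of $(\omega_V\otimes\OO_C)/\text{torsion}$ lies between $-1$ and $K_V\cdot C$. In (2), the reduced fibre $\Gamma$ satisfies $0\le\chi(\omega_V|_\Gamma)=1+K_V\cdot\Gamma$, so $\Gamma=C$.

Over a small analytic neighbourhood of $f(C)$, line bundles are determined by their degree on $C$. So a function which restricts to a local parameter at a point of $C$ cuts out a member $S\in|-K_V|$. Two different points give disjoint members. If $V$ is smooth at the point, then $S$ is smooth, and pushing forward gives $\OO_Y/\omega_Y\cong\OO_S$. Cutting with two general hyperplanes through $f(C)$, we get a one-dimensional Cohen--Macaulay local ring $(A,\mathfrak m)$ with canonical module $\mathfrak m$. Then ${\rm End}(\mathfrak m)=A$, so $A$ is regular.
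\end{proof}

\begin{proposition}\label{prop:rays}
For $\rho(X)\ge2$, the contraction $f\colon X\to Y$ of an extremal ray is of one of the following types.
\begin{itemize}
\item[(S)] $f$ is small. Each contracted curve $C$ satisfies $C\cong\PP^1$, $L\cdot C=1$ and $C\subset\Sing(X)$. We call $C$ a \emph{small curve}.
\item[(E)] $Y$ is locally factorial and $f$ blows up an integral, regularly embedded curve $\Gamma$. With $l=-K_Y\cdot\Gamma$ and $p=p_a(\Gamma)$, the exceptional divisor $E$ satisfies
\[L^2E=l+2-2p,\qquad LE^2=2p-2,\qquad c(E)=l.\]
$Y$ is Fano, unless $E\cong\PP^1\times\PP^1$ with normal bundle $\OO(-1,-1)$.
\item[(P)] $f$ contracts a divisor $E$ to a point. We have $L|_E=\OO(\mu)$ and $-E|_E=\OO(\varepsilon)$, where $(E,\mu,\varepsilon,c(E))$ is $(\PP^2,2,1,0)$, $(\PP^2,1,2,-3)$ or $(\text{quadric},1,1,0)$. Along $E$, the variety $X$ is smooth, except for a possible $cA_1$ point at the vertex of a quadric cone.
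\item[(C)] $Y$ is a locally factorial surface, $f$ is a conic bundle over its smooth locus, and prime divisors pull back to prime divisors.
\item[(D)] $Y=\PP^1$ and all fibres are integral.
\end{itemize}
\end{proposition}

\begin{proof}
Type (S) follows from Lemma~\ref{lem:fibre}, since a smooth point has no small modification.

Let $f$ contract a divisor $E$ onto a curve $\Gamma$. By Lemma~\ref{lem:fibre}, $Y$ is smooth at the general point of $\Gamma$ and a fibre $\ell$ has degree one. So $E$ has discrepancy one and $E\cdot\ell=-1$. Every class $M+(M\cdot\ell)E$ descends, so $Y$ is locally factorial. Locally over $Y$, there are Koszul sequences
\[0\to\OO((1-k)E)\to\OO(-kE)^2\to\OO(-(k+1)E)\to0,\qquad k\ge0,\]
whose left terms have no $R^1f_*$. Hence $I_\Gamma$ has two generators and $f_*\OO(-kE)=I_\Gamma^k$. The formulas follow from $E=\PP(N_\Gamma^\vee)$ and~\eqref{eq:rr}. The bundle $N_\Gamma^\vee(-K_Y)$ is ample of degree $l+2-2p$. If $Y$ is not Fano, then $l\le0$, which forces $p=l=0$ and $N_\Gamma^\vee=\OO(1)^2$.

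Let $f$ contract $E$ to a point, and let $A$ be the $f$-ample generator of $\Pic(X)/\Pic(Y)$. Write $L\equiv\mu A$ and $-E\equiv\varepsilon A$ over $Y$. By Proposition~\ref{prop:cone}, the sheaves $\OO_E$ and $\OO_E(A)$ have no higher cohomology. So $h^0(E,A)=1+(1+\mu+\varepsilon)A^2E/2$. This number is at most $A^2E+2$, with equality only for varieties of minimal degree~\cite[\S\S4--5]{Fj}. The list follows.

If $f$ is of fibre type, then every vertical prime divisor is a pullback. This gives (D), and it gives equidimensionality and local factoriality in (C). Over smooth points, the fibres in (C) are Gorenstein curves with $\chi(\OO)=1$, $H^1(\OO)=0$ and ample $\omega^{-1}$, hence conics.
\end{proof}

\begin{lemma}\label{lem:neg}
A prime divisor $E$ with $LE^2<0$ is disjoint from $W$.
\end{lemma}

\begin{proof}
On the normalization $E^\nu$ we have $-2\le(K_{E^\nu}+L)L=LE^2-L\cdot(\text{conductor})$. As $LE^2$ is even, $E$ is normal. So $E$ contains no singular curve of $X$. Some extremal ray is negative on $E$. It is of type (P), or of type (E) with $p=0$. In both cases $X$ is canonical along $E$.
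\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X$ be the zero scheme of a regular section of a vector bundle $\mathcal N$ on a smooth variety $P$. For a small curve $C$, the bundle $\mathcal N|_C$ has a summand of degree at most $-2$.
\end{lemma}

\begin{proof}
Otherwise $H^1(\mathcal N|_C)=0$. Then $\Hom(\PP^1,X)$ has dimension at least $\chi(T_P|_C)-\chi(\mathcal N|_C)=L\cdot C+3=4$ at $C$, and $C$ moves.
\end{proof}

\begin{proposition}\label{prop:noncan}
If $\rho(X)\ge2$ and $X$ is not canonical, then $X$ has an extremal ray of fibre type.
\end{proposition}

\begin{proof}
On a normal $\QQ$-factorial projective threefold, a covering unsplit family of rational curves spans an extremal ray~\cite[Cor.~1]{BCD}. So we may assume that $X$ has no ray of fibre type and is not covered by rational curves of degree one. Let $Y\to X$ be a $\QQ$-factorial terminal relative minimal model. Then $K_Y+L=-\Delta$, where $\Delta\ne0$ is effective and lies over $W$.

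\emph{Step 1: there is a prime divisor $E\subset X$ with $LE^2<0$.} Take a $(K_Y+L)$-negative extremal ray. It is $L$-positive, so its curves have $K_Y$-degree less than $-1$. By Lemma~\ref{lem:fibre} and our assumption, its contraction has a two-dimensional fibre, which meets $\Delta$. The image $F\subset X$ of this fibre is a prime divisor meeting $W$, and all curves in $F$ are numerically proportional. It is nef, as otherwise it would be exceptional of type (P). Choose $0\ne N\in\Pic(X)$ with $N|_F\equiv0$, and let $\varphi\colon X\to X_1$ be the contraction defined by $F$.

If $F|_F\equiv0$, then $X_1$ is a curve and a multiple of $N$ is vertical. As $\varphi$ is not extremal, we can choose $N$ not proportional to $F$. So some fibre is reducible, and we take for $E$ one of its components.

Otherwise $\varphi$ is birational. Let $F_1\subset X_1$ be a general hyperplane section and $F'$ its preimage. The Hodge index theorem gives $N|_{F'}\equiv0$. The map $\Cl(X_1)\to\Cl(F_1)$ is injective with finitely generated cokernel~\cite[Thm.~1]{RS}. So $N|_{F'}$ is torsion, and a multiple of $N$ is a combination of $\varphi$-exceptional divisors. Those mapped to curves cut out numerically independent curves on $F'$. Hence some divisor is mapped to a point, and we take it as $E$.

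\emph{Step 2.} By Lemma~\ref{lem:neg}, the preimage $Z\subset Y$ of $E$ is disjoint from $\Delta$. Run a $(K_Y+L)$-minimal model program. It ends with a Mori fibre space. Consider the first contraction with a non-trivial fibre meeting $Z$. It contracts no curve of $Z$, so this fibre is one-dimensional. A component meeting $Z$ comes from a curve in $X$. By the negativity lemma, the transform of $L$ has degree at least one on it, so its canonical degree is less than $-1$. By Lemma~\ref{lem:fibre}, the contraction maps onto a surface. Its general fibres have degree one on $X$, a contradiction.
\end{proof}

\section{Blow-ups and smoothability}\label{sec:smooth}

We call $X$ \emph{regularly smoothable} if it is a fibre of a flat projective morphism of smooth varieties. The general fibre is then a smooth Fano threefold. Its Picard number is at least $\rho(X)$, because $H^2(\OO_X)=0$. By Lemma~\ref{lem:rigid}, a regularly smoothable $X$ has no small ray. Complete intersections of free divisors in a smooth variety are regularly smoothable. So are double covers of smooth varieties branched over a member of a free linear system.

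\begin{proposition}\label{prop:blowup}
Let $X\to Y$ be of type {\rm(E)}. If $Y$ is regularly smoothable, then so is $X$.
\end{proposition}

\begin{proof}
Let $\mathcal Y\to T$ be the given family and $N$ the normal bundle of $\Gamma\subset Y$. By adjunction, $N=\mathcal V\otimes\omega_\Gamma$ with the ample bundle $\mathcal V=N^\vee(-K_Y)$. Let $I$ be $\OO_\Gamma$ or the ideal of a singular point of $\Gamma$. Then $\mathcal{H}om(I,\OO_\Gamma)=\mathcal{E}nd(I)$ lies in the normalization of $\OO_\Gamma$. Hence
\[H^1(N\otimes I)^\vee=\Hom(\mathcal V\otimes I,\OO_\Gamma)=0 .\]
So the relative Hilbert scheme $H$ of $\mathcal Y/T$ is smooth over $T$ at $[\Gamma]$, and $N$ is globally generated at the singular points of $\Gamma$. After shrinking $H$, both $\mathcal Y\times_TH$ and the universal curve in it are smooth. Blowing up the universal curve gives the desired family.
\end{proof}

In the following, $\KK$ is $\CC$ or $\CC(t)$. By Tsen's theorem ${\rm Br}(\KK)=0$, so conics over $\KK$ have points and Galois invariant divisor classes are defined over $\KK$.

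\begin{lemma}\label{lem:proj}
Let $V\subset\PP_\KK^{d+n-2}$ be a non-degenerate normal variety of dimension $n$ and degree $d$, which geometrically is integral and not a cone. Assume that $d$ divides the degree of every Weil divisor.
\begin{enumerate}
\item If $d\ge5$, then $V$ has no singular $\KK$-point.
\item If $n=2$ and $d\ge3$, then no $\KK$-line contains two singular geometric points of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), projection from the point maps $V$ onto a variety of minimal degree $d-2\ge3$. This is a scroll, a Veronese surface or a cone over one of these. In (2), the line is not contained in $V$, so $d\ge4$. Projection from it cannot have a surface in $\PP^{d-2}$ as image, since this surface would have degree at most $d-4$. So the image is a rational curve of degree at least two. In both cases the hyperplane class of the image is a sum of two moving classes over $\KK$. Pulling back gives a divisor of degree strictly between $0$ and $d$.
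\end{proof}

\begin{proposition}\label{prop:rho1}
If $\rho(X)=1$ and $X$ has index $r\ge2$, then $X$ is regularly smoothable.
\end{proposition}

\begin{proof}
Write $L=rH$. Proposition~\ref{prop:cone} gives $H^1(tH)=0$ for $t\ge0$ and $H^2(tH)=0$ for $t>-r$. By duality, both vanish for all $t$. For $r\ge3$, Riemann--Roch gives $h^0(H)=H^3+3$, and $X$ is $\PP^3$ or a quadric. For $r=2$ and $d=H^3\le4$, it is a complete intersection as recalled in Section~\ref{sec:back}. Let $d\ge5$. Then $X$ is not a cone, as the base would be a del Pezzo surface and would contain a curve of degree at most three. By Lemma~\ref{lem:proj}, $X$ is smooth.
\end{proof}

\section{Proof of the main result: Fibrations}\label{sec:fib}

From now on $\rho(X)\ge2$. Adapting the terminology of~\cite{MM}, we call $X$ \emph{primitive} if it has no contraction of type (E) onto a Fano variety of Picard number at least two or of index at least two. If $X$ is primitive and $\rho(X)\ge3$, then the exceptional divisor $E$ of any divisorial ray is a plane or a quadric, and $-E|_E$ is ample.

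\begin{lemma}\label{lem:surface}
Let $B$ be a locally factorial del Pezzo surface without curves of negative self-intersection. Then $B$ is $\PP^2$, $\PP^1\times\PP^1$, or a surface of degree one with an $E_8$ point.
\end{lemma}

\begin{proof}
Elliptic cones are not $\QQ$-factorial, so $B$ is Du Val. The Picard lattice of the minimal resolution is the orthogonal sum of $\Pic(B)$ and a root lattice of rank at most eight. The latter is unimodular, hence $0$ or $E_8$.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $f\colon X\to B$ be of type {\rm(C)}, where $X$ is primitive or $\rho(X)=2$. Then $B$ is as in Lemma~\ref{lem:surface} and $X$ has no small ray.
\end{lemma}

\begin{proof}
Let $\Delta$ be the discriminant divisor. The standard formula for conic bundles and~\eqref{eq:rr} give, for $h\in\Pic(B)$,
\begin{equation}\label{eq:conic}
L^2h=(-4K_B-\Delta)\cdot h,\qquad c(h)=-6K_B\cdot h-L^2h .
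\end{equation}

Let $C$ be a small curve, $B_0=f(C)$ and $T=f^*B_0$. The conic over the generic point of $B_0$ is integral and singular, so it is a pair of conjugate lines. Thus $C\to B_0$ is birational, and $\Delta\ge2B_0$ because $X$ is singular along $C$. The preimage $\sigma\subset T^\nu$ of $C$ is an irreducible double cover of $C$ and has multiplicity one in the conductor. Adjunction gives
\[-2\le(K_{T^\nu}+\sigma)\cdot\sigma\le2(T-L)\cdot C=2B_0^2-2 .\]
So $B_0^2\ge0$.

Suppose that a curve $\Gamma\subset B$ has $\Gamma^2<0$. Then $\rho(X)\ge3$ and some ray is negative on $f^*\Gamma$. By the above it is not small. So $-f^*\Gamma$ is ample on $f^*\Gamma$, which is absurd. Hence all curves on $B$ are nef. As $-4K_B-\Delta$ is ample, so is $-K_B$, and Lemma~\ref{lem:surface} applies.

Assume again that $C$ exists. If $B$ has an $E_8$ point, then $h=-K_B$ has $L^2h\le2$ and $Lh^2=2$. This contradicts~\eqref{eq:hodge}, as $L^3\ge2$. So $B$ is smooth, and $X\subset\PP(f_*\OO(L))$ has normal bundle $2L+2K_B+\Delta$. Lemma~\ref{lem:rigid} gives
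\[2(K_B+B_0)\cdot B_0+(\Delta-2B_0)\cdot B_0\le-4 .\]
Thus $(\Delta-2B_0)\cdot B_0=0$. Either $\Delta=2B_0$, or $B=\PP^1\times\PP^1$ and $\Delta$ consists of fibres of one ruling. The Brauer class of the generic conic is then unramified on $B$, or on the generic fibre $\PP^1_{\CC(t)}$ of that ruling. So it is trivial, and some divisor has degree one on the fibres of $f$. This is impossible, because a degenerate fibre is numerically twice a curve.
\end{proof}

\begin{lemma}\label{lem:indexone}
Let $\rho(X)=2$ and let $X\to Y$ be of type {\rm(E)} with $Y$ of index one. Then the second ray is not of type {\rm(P)}, {\rm(C)} or {\rm(D)}. Suppose that it is of type {\rm(E)}, with exceptional divisor $E'$ and target $Y'$ of index one. Then one of the following holds.
\begin{enumerate}
\item $E+E'=L$, both centres are smooth, and $-K_Y^3=-K_{Y'}^3=54$.
\item $E+E'=2L$, and $-K_Y^3$ and $-K_{Y'}^3$ are at least $52$ and add up to $128$.
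\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the exceptional divisor of the second ray, or the pullback of the ample generator of its base. As $L,E$ is a basis of $\Pic(X)$, we have $G=xL-yE$ with integers $x,y\ge1$. Set $n=L^2G$ and $q=LG^2$. Substituting $yE=xL-G$ into $c(E)=L^2E+LE^2$ and $(L+E)^2E=0$ gives
\begin{align*}
x(x+y)L^3&=24xy-c(G)y+(2x+y)n-q,\\
x(x+y)^2L^3&=(x+y)(3x+y)n-(3x+2y)q+G^3 .
\end{align*}
Eliminating $L^3$, we obtain
\begin{equation}\label{eq:elim}
(x+y)\bigl(24xy-xn-c(G)y\bigr)=G^3-(2x+y)q .
\end{equation}
For (C) and (D) we have $c(G)\ge0$ and $n+c(G)\le18$, by~\eqref{eq:conic} and~\eqref{eq:rr}. So the left side is positive, while the right side is not. For (P), the left side is at least $20(x+y)$ and the right side is at most $4+4x+2y$.

In the remaining case $y=1$, $c(G)=n+q$ and $G^3=-n-2q$. The equations become
\[xn-q=\frac{24x(x+1)}{x+2},\qquad L^3=\frac{24}{x+1}+\frac{48}{x+2}.\]
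So $x+1\mid24$ and $x+2\mid48$, that is, $(x,L^3)=(1,28)$ or $(2,20)$. The first equation also holds with $E$ in place of $G$. Now use $L^2E+L^2E'=xL^3$, $q\ge-2$ and $-K_{Y'}^3=L^3+2n+q$.
\end{proof}

\begin{proposition}\label{prop:conic}
A primitive $X$ with a ray of type {\rm(C)} is regularly smoothable.
\end{proposition}

\begin{proof}
Let $f\colon X\to B$ be the contraction. If $B$ is smooth and some divisor has degree one on the fibres, then $X$ is a $\PP^1$-bundle, hence smooth. In each case below we expand $c(L)=24$ using~\eqref{eq:conic}.

First let $\rho(X)=2$. Let $h$ be the ample generator of $\Pic(B)$, so $h^2=1$ and $-K_B=ih$ with $i\in\{1,3\}$. By Lemmas~\ref{lem:conic} and~\ref{lem:indexone}, the second ray has type (D), (C) or (P).

\smallskip\noindent\emph{Case} (D). Let $F$ be a fibre and $s=Fh^2$. Then $L=(2/s)F+\beta h$, $L^2h=4\beta$ and $c(F)=12-\beta^2s$. We get $4/s=4-i\beta+\beta^2$. Either $s=1$ and $X=\PP^1\times B$, or $s=2$, $i=3$ and $\beta\in\{1,2\}$. In the latter case $X$ is a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$ or $(2,2)$.

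\smallskip\noindent\emph{Case} (C). With $h',i'$ for the second base, $L=\alpha h+\beta h'$, where $2/\alpha$ and $2/\beta$ are positive integers. We have $L^2h=4\alpha+2\beta^2/\alpha$, and symmetrically for $h'$. This gives $4=(i\alpha-\alpha^2)+(i'\beta-\beta^2)$, so $i=i'=3$ and $\alpha,\beta\in\{1,2\}$. If $X$ is singular, then $\alpha=\beta=1$. The finite map $X\to\PP^2\times\PP^2$ is then birational onto a divisor of bidegree $(2,2)$, or of degree two onto one of bidegree $(1,1)$. In the first case it is an embedding by adjunction. In the second case the image is smooth, as its projections are equidimensional, and the branch divisor has bidegree $(2,2)$.

\smallskip\noindent\emph{Case} (P). Write $h|_E=\OO(t)$ and $L=\alpha E+\beta h$. Then $\alpha=2/(t^2\deg E)$, $\beta t=\mu+\alpha\varepsilon$ and
\[24=\alpha c(E)+6i\beta-4\beta^2+2\alpha\beta\varepsilon/t .\]
For $t\ge2$ we have $\alpha\le1/2$ and $\beta\le5/4$, and the right side is less than $18$. So $t=1$. If $E$ is a plane, then it is a section and $X$ is smooth. If $E$ is a quadric, then $L=E+2h$ and $i=3$. From $f_*\OO_E(E)=\OO(-1)\oplus\OO(-2)$ we get $f_*\OO(L)=\OO(2)\oplus\OO(1)\oplus\OO$. Thus $X\subset\PP(f_*\OO(L))$ has class $2\xi$, where $\xi$ is the tautological class. This class is free.

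\smallskip
Now let $\rho(X)=3$, so $B=\PP^1\times\PP^1$ with rulings $h_1,h_2$.

\smallskip\noindent\emph{Case: there is a divisorial ray.} Its divisor $E$ is finite over $B$. So $E=\PP^1\times\PP^1$ with normal bundle $\OO(-1,-1)$, and $h_1,h_2$ restrict to $\OO(t_1,0),\OO(0,t_2)$ with, say, $t_1\le t_2$. We have $L=\alpha E+\beta_1h_1+\beta_2h_2$ with $\alpha=2/(t_1t_2)$ and $\beta_jt_j=1+\alpha$. This gives
\[24=(1+\alpha)(12/t_1+12/t_2-4\alpha-2\alpha^2).\]
So $t_1=1$ and $(\alpha-1)(\alpha-2)(\alpha+3)=0$. For $\alpha=2$, the variety $X$ is smooth. For $\alpha=1$ we find as before $f_*\OO(L)=\OO(2,1)\oplus\OO(1,0)^2$, and $X$ has the free class $2(\xi-h_1)+h_2$.

\smallskip\noindent\emph{Case: all rays are of type} (C). All bases are $\PP^1\times\PP^1$, so the nef cone is spanned by pencils $h_j$. As $(h_j+h_k)^3=0$, any two of them span a face, so there are three. With $s=h_1h_2h_3$ we get $L=(2/s)(h_1+h_2+h_3)$ and $24=(6/s)(12-8/s)$. Thus $s\le2$, and $X$ is $(\PP^1)^3$ or a double cover of it branched in degree $(2,2,2)$.
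\end{proof}

\begin{construction}\label{con:forms}
Let $f\colon X\to\PP^1$ be a contraction with integral fibres $F$ of degree $d=L^2F$. By Proposition~\ref{prop:cone} and duality, $H^1(F,tL)=0$ for all $t$. So the description of del Pezzo varieties applies to every fibre. Write $f_*\OO(L)=\bigoplus_{i=0}^d\OO(a_i)$ with $a_0\le\dots\le a_d$, and set $b=\sum a_i-2$. The summands give sections $z_i$ of $L-a_iF$. For $d\le4$, the variety $X$ lies in the smooth locus of a weighted projective bundle. Its equations are as follows, with binary forms on $\PP^1$ as coefficients; the classes follow from adjunction.
\[
\begin{array}{lll}
d=1:& y^2=x^3+g_4(z)x+g_6(z),& [x]=2(L-bF),\ [y]=3(L-bF),\\
d=2:& y^2=g(z),& [y]=2L-bF,\\
d=3:& g(z)=0,& [g]=3L-bF,\\
d=4:& g_1(z)=g_2(z)=0,& [g_j]=2L-b_jF,\ b_1\le b_2,\ b_1+b_2=b.
\end{array}
\]
For $d=1$, the curve $z_0=z_1=0$ is a section of degree $b$ in the smooth locus of $X$.
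\end{construction}

\begin{proposition}\label{prop:dp}
If $X$ has a ray of type {\rm(D)} and a small ray, then $X$ appears in Classification list~\ref{list}.
\end{proposition}

\begin{proof}
Let $C$ be a small curve and $k=F\cdot C\ge1$. The generic fibre $\Sigma$ over $\KK=\CC(t)$ is singular at the $k$ points of $C$, and $\Cl(\Sigma)=\Pic(\Sigma)\cong\ZZ$. If $L$ did not generate this group, then the computation made for type (P) would show that $\Sigma$ is a quadric cone. But a quadric cone contains a $\KK$-line, which is not Cartier. Hence
\begin{equation}\label{eq:div}
d\text{ divides the degree of every curve on }\Sigma .
\end{equation}

\smallskip\noindent\emph{Case} $d=1$. The section $z_0=z_1=0$ is not small, so $bk>1$. Also $a_1\ge2$. So $x,y,z_1$ have negative degree on $C$ and vanish there. Thus $C$ is the section $x=y=z_1=0$. We get $k=a_0=1$ and $b\ge2$. This is the series, with $a=b$.

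\smallskip\noindent\emph{Case} $d\ge2$. Suppose first that $\Sigma$ is an elliptic cone. Then $C$ is a section, and $X$ is the relative cone with vertex $C$ over a genus one fibration $Z\to\PP^1$ with integral fibres. The map $X\setminus C\to Z$ is a torsor under the line bundle $L-F$. So $Z$ is normal and $K_Z=-F$. Its resolution is an elliptic surface over $\PP^1$ of Kodaira dimension $-\infty$ without multiple fibres, and therefore has a section. This gives a $\KK$-line in $\Sigma$, contradicting~\eqref{eq:div}.

So $\Sigma$ is Du Val. For $d\ge5$ it has at most two singular points, and Lemma~\ref{lem:proj} excludes this. Thus $d\le4$.

We show $k=1$. By Lemma~\ref{lem:rigid} we have $b\ge1$ for $d=2,3$ and $b_2\ge1$ for $d=4$. For $d=2$ it follows that $a_1\ge1$, as otherwise $z_2$ divides $g$. For $d=3,4$ it follows that $a_2\ge1$, as otherwise $z_3$ divides $g$, or $g_2$ vanishes on the plane $z_3=z_4=0$. Each of these alternatives would contradict~\eqref{eq:div}. If $k\ge2$, then every $z_i$ with $a_i\ge1$ vanishes on $C$. For $d=2$ this makes $C$ a section, and for $d=3,4$ it contradicts Lemma~\ref{lem:proj}(2). So $k=1$.

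Now $L-F$ is nef and big, and $W$ lies in fibres of $f$. Hence $H^1(X,L-2F)=H^1(W,L)=0$. So the numbers $c_i=a_i-1$ are non-negative, and $c_0=0$ because some $z_i$ is non-zero on $C$. Write the class of an equation of degree $m$ in $z$ as $m(L-F)-eF$. The coefficient of $\prod z_i^{m_i}$ then has degree $\sum m_ic_i-e$. Lemma~\ref{lem:rigid} gives $e\ge2$ for $g$ and for $g_2$. We apply~\eqref{eq:div} repeatedly.

Let $d=2$, so $e=2(c_1+c_2-1)$. The form $g(z_0,z_1,0)$ is not a constant multiple of $z_1^4$. So $4c_1>e$, that is, $c_1=c_2$. As $\Sigma$ is not a cone, $z_0$ occurs in $g$. So $3c_1\ge4c_1-2$. The values $c_1=1,2$ give nos.~1 and~2.

Let $d=3$, so $e=c_1+c_2+c_3-1$. The line $z_2=z_3=0$ is not in $\Sigma$, so $3c_1\ge e$. In case of equality, $c_1=c_2$ and $g(z_0,z_1,z_2,0)$ is a cubic in $z_1,z_2$ with constant coefficients, hence reducible. So $c_1=c_2=c_3$. As $z_0$ occurs, $2c_1\ge3c_1-1$. This gives no.~3.

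Let $d=4$, so $e_1+e_2=c_1+\dots+c_4-1$. The line $z_2=z_3=z_4=0$ is not in $\Sigma$, and $g_2$ vanishes on no $\KK$-plane. So $e_1\le2c_1$ and $e_2\le2c_2$. This gives $c_2=c_3$ and $c_4\le c_1+1$. If $c_4=c_2$, then $e_2=2c_2$. So $g_2$ is a form in $z_1,\dots,z_4$ with constant coefficients and vanishes on a plane. Otherwise $c_1=c_2=c_3$ and $e_1=e_2=2c_1$. Modulo $z_4$, both quadrics are then forms in $z_1,z_2,z_3$ with constant coefficients, and $\Sigma$ contains a line. Both cases are impossible.
\end{proof}

\begin{lemma}\label{lem:noblowup}
There is no contraction $X\to Y$ of type {\rm(E)} with $Y$ as in Proposition~\ref{prop:dp}.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the centre. A curve of degree one on $Y$ other than $\Gamma$ cannot meet $\Gamma$. Also $\Gamma$ is not the small curve of $Y$, since $\Gamma\not\subset\Sing(Y)$.

Suppose that $\Gamma$ lies in a fibre. Then $F-E$ is effective, and $0<L(L+E)(F-E)=d-l$. As $d\le3$, this forces $\Gamma\cong\PP^1$. But then $L^2(F-E)=d-l-2\le0$.

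So $\Gamma$ is horizontal and $F\cdot\Gamma<d$. This excludes the series. In the coordinates of the list, the small curve is the base locus of the class $(0,1)$. So every class with two positive entries is positive on $\Gamma$.

For $d=2$, the section $\Gamma$ therefore meets the ramification divisor $y=0$, which has class $(1,2)$. Through a point of intersection there is a curve of degree two in the fibre with multiplicity at least two at this point. Its strict transform has degree at most zero on $X$.

For $d=3$, the curve $\Gamma$ meets no line in a fibre. In particular, it avoids the singular points of the fibres. At a smooth point of a fibre, consider the quadratic and the cubic term of $g$ on the tangent plane. Their resultant vanishes exactly if a line of the fibre passes through the point. It has degree five in $g$ and weight six, so it is a section of $5[g]+6K_{Y/\PP^1}=(5,9)$. Hence it has a zero on $\Gamma$, a contradiction.
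\end{proof}

\section{Proof of the main result: Birational rays}\label{sec:bir}

\begin{theorem}\label{thm:fibre}
Every primitive $X$ has an extremal ray of fibre type.
\end{theorem}

\begin{setting}
Up to the proof of this theorem, $X$ is primitive and all its rays are birational. By Proposition~\ref{prop:noncan}, $X$ is canonical. So minimal model programs for any divisor on $X$ exist and terminate.
\end{setting}

\begin{lemma}\label{lem:cones}
Let $\rho(X)\ge3$ and let $E$ be the exceptional divisor of a ray. Then $E$ is disjoint from all other such divisors, and all rays positive on $E$ are small. Moreover, $E$ is a quadric cone and meets exactly one singular curve $C$. This curve is of type $A_1$, and $E\cdot C=1$.
\end{lemma}

\begin{proof}
A curve in $E\cap E'$ would be negative on $E$, while a multiple of it moves in $E'$. So the divisors are disjoint. Some ray is positive on $E$, and it must be small. The rest follows from Proposition~\ref{prop:rays}.
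\end{proof}

\begin{lemma}\label{lem:small}
$X$ has a small ray.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:cones}, $\rho(X)=2$. Each of the two exceptional divisors is positive on the other ray, so they meet, and they are not both of type (P). Hence we are in case (1) or (2) of Lemma~\ref{lem:indexone}. Assume $-K_Y^3\ge-K_{Y'}^3$.

We claim that $Y'$ is singular along a curve of degree one; the argument is modelled on~\cite{Pr}. Set $H=-K_{Y'}$. A terminal locally factorial Fano threefold of Picard number one and index one has degree at most $22$; see~\cite{BKM}. So a $\QQ$-factorial terminalization $V\to Y'$ has $\rho(V)\ge2$. Every surface in $V$ not contracted in $Y'$ has $H$-degree at least $H^3\ge52$. Consider a $K_V$-negative ray. In the list of~\cite{Cu}, the types (P), (C) and (D) yield such surfaces of degree at most $12$. So $V$ is the blow-up of a curve in some $V_1$, with exceptional divisor $\Theta$. If $H^2\Theta>0$, then $-K_{V_1}$ is nef of degree $H^3+2H^2\Theta+H\Theta^2>72$. This contradicts the bound $72$ for Gorenstein canonical Fano threefolds~\cite{Pr}. So $\Theta$ is contracted in $Y'$, and its fibres map onto the desired curve.

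This curve misses the centre of $X\to Y'$. It lifts to a singular curve $C\subset X$ with $L\cdot C=1$ and $E'\cdot C=0$. In case (1), $C$ meets $E$, although $X$ is smooth along $E$. In case (2), $E\cdot C=2$. So $Y$ is singular along a curve of degree three, and $-K_Y^3\ge64$.

The variety $Y$ has no non-zero reflexive $1$-forms or $2$-forms, as these extend to a resolution~\cite{GKKP}. Since $\Cl(Y)=\ZZ K_Y$ and $-K_Y$ is effective, the reflexive cotangent sheaf is stable. The orbifold Bogomolov--Gieseker inequality gives $-K_Y^3\le-3K_Y\cdot\hat c_2(Y)$. Each singular curve lowers $-K_Y\cdot\hat c_2(Y)$ from $24$ by at least $3/2$ times its degree; see~\cite[Secs.~3.1 and~4.2]{JLL} for both facts. So $-K_Y^3\le3(24-9/2)<64$, a contradiction.
\end{proof}

By the theorem of Shokurov and Reid, a general $S\in|L|$ is a K3 surface with Du Val singularities.

\begin{lemma}\label{lem:free}
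$L$ is free. If $\rho(X)=2$, then $L$ is very ample and $L^3\ge8$.
\end{lemma}

\begin{proof}
Weighted complete intersection threefolds have Picard number one, so $X$ is not one of them. Moreover, $L$ is indivisible, as it has degree one on a small curve.

Suppose that $L$ is not free. We use the following results of Saint-Donat, Reid and Shin; see~\cite[Secs.~3, 4 and~6]{JR}. If the base locus is finite, then $X$ is a weighted complete intersection. Otherwise it is a section $\Gamma$ of an elliptic pencil on $S$, and $L$ has degree one on the members of this pencil. Then $|L|$ maps $X$ onto a rational normal scroll or cone, and the exceptional divisor over $\Gamma$ maps birationally onto this surface. The strict transform $F$ of a general ruling meets $S$ in a member of the pencil. So $LF^2=0$ and $L^2F=1$, and $|F|$ defines a contraction as in Construction~\ref{con:forms} with $d=1$. By Lemma~\ref{lem:rigid}, it contracts no small curve. It is not extremal, so $\rho(X)\ge3$. By Lemma~\ref{lem:cones}, it contracts a ray of type (P). This is impossible, as the fibres are integral.

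Let $\rho(X)=2$. If $L$ is not very ample, then $X$ is a double cover of a threefold of minimal degree; see~\cite{CPS}. This threefold is $\QQ$-factorial. If it is $\PP^3$ or a quadric, then $X$ is a weighted complete intersection. If it is a smooth scroll, then $X$ has a ray of fibre type. Otherwise it is a cone over a rational normal curve or the Veronese surface, and $L$ is divisible. So $L$ is very ample. For $L^3\le6$, the variety $X$ would be a complete intersection.
\end{proof}

\begin{construction}\label{con:flips}
Let $X\dashrightarrow X^+$ be a sequence of $K$-flips. We denote transforms by a superscript $+$. A curve $\gamma^+$ which meets the flipped locus and is not contained in it satisfies $L^+\cdot\gamma^+>L\cdot\gamma\ge1$. By Lemma~\ref{lem:fibre}, it lies in no one-dimensional fibre of a $K$-negative birational contraction. By induction, the flipping curves are pairwise disjoint curves $C_1,\dots,C_r\subset\Sing(X)$ with $C_i\cong\PP^1$ and $L\cdot C_i=1$. All flipped curves stay $K$-positive, and $X^+$ is smooth at their generic points.

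Let $S,S'\in|L|$ be general. The flips are crepant for the plt pair $(X,S)$. So $S^+$ is again a K3 surface with Du Val singularities. The curve $S\cap S'$ misses the $C_i$. On $S^+$, the divisor $S'^+$ cuts out this curve plus effective Weil divisors $Z_i$, where the support of $Z_i$ is the flipped locus of $C_i$. Set $\delta_i:=-L^+\cdot Z_i=-Z_i^2>0$. For any divisor $M$, the class $M-(M\cdot C_i)L$ is trivial near $C_i$. Together with $(L^+)^3=L^3-\sum\delta_i$, this gives
\begin{align}
M^+\cdot Z_i&=-\delta_i\,(M\cdot C_i),\label{eq:z}\\
M_1^+M_2^+M_3^+&=M_1M_2M_3-\textstyle\sum_i\delta_i(M_1\cdot C_i)(M_2\cdot C_i)(M_3\cdot C_i),\label{eq:cubic}\\
M^+\cdot\gamma^+&=M\cdot\gamma+\textstyle\sum_ie_i(\gamma)\,(M\cdot C_i).\label{eq:curve}
\end{align}
Here $\gamma$ is a curve different from all $C_i$. The number $e_i(\gamma)\ge0$ does not depend on $M$, and it is positive exactly if $\gamma$ meets $C_i$.
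\end{construction}

\begin{lemma}\label{lem:tangent}
Let $G\subset X$ be a prime divisor containing a curve $C\subset\Sing(X)$. Assume that exactly one curve $\sigma\subset G^\nu$ lies over $C$, and that $\sigma\to C$ is birational. Then every section of $L$ which vanishes on $C$ vanishes at least doubly along $\sigma$.
\end{lemma}

\begin{proof}
As $G$ is Cartier, it is singular along $C$. So $\OO_{G,C}\subsetneq\OO_{G^\nu,\sigma}$ is a finite extension with equal residue fields. By Nakayama's lemma, the first ring contains no uniformizer of the second.
\end{proof}

\begin{lemma}\label{lem:div}
The exceptional divisor $E^+$ of a $K$-negative divisorial extremal contraction of $X^+$ is disjoint from the flipped locus. Every prime divisor $T\subset X$ such that no multiple of $T$ moves is the exceptional divisor of a ray of $X$.
\end{lemma}

\begin{proof}
Suppose that $E^+$ meets $Z_i$. By Construction~\ref{con:flips}, $E^+$ is contracted to a point. So it contains no flipped curve. Thus $E^+\cdot Z_i>0$, and $C_i\subset E$ by~\eqref{eq:z}. There is a morphism $E^\nu\to(E^+)^\nu$, which contracts exactly the curves over the $C_j$.

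The irreducible curve $S\cap E$ is rational, since its transform is a contractible curve on the K3 surface $S^+$. So $(E^\nu,L)$ has sectional genus zero and is a surface of minimal degree. It contains a contractible curve $\sigma$ over $C_i$. Hence $E^\nu$ is a Hirzebruch surface $\mathbb F_e$ with $e\ge1$, negative section $\sigma$ and ruling $\ell$, and $L=\sigma+(e+u)\ell$. Here $u=L\cdot\sigma$ is the degree of $\sigma\to C_i$.

The class group of the cone $(E^+)^\nu$ is $\ZZ\ell$. The anticanonical class is $(e+2)\ell$, the divisor $L^+$ restricts to $(e+u)\ell$, and $-E^+$ restricts to a positive integer multiple of $\ell$. Adjunction away from the vertex gives $e+2\ge e+u+1$, so $u=1$. Since $(L-2\sigma)\cdot\ell<0$, Lemma~\ref{lem:tangent} shows that all sections of $L$ vanishing on $C_i$ vanish on $E$. So $|L|$ maps $E$ onto a line, which is absurd.

For the second claim, run a $T$-minimal model program with scaling of $L$. All steps are $K$-negative. As $T$ never becomes semiample, it is contracted after a sequence of flips. By the first claim, $T$ is disjoint from the flipping curves. But the first flipping curve would be negative on $T$. So there are no flips.
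\end{proof}

\begin{lemma}\label{lem:end}
There is a sequence of flips with $r\ge1$ such that $X^+$ has a $K$-negative extremal contraction $g\colon X^+\to B$ of fibre type.
\end{lemma}

\begin{proof}
For $\rho(X)=2$, play the two-ray game starting with a small ray. An exceptional divisor at its end would be positive on the last flipped curves, contradicting Lemma~\ref{lem:div}.

For $\rho(X)\ge3$, let $E$ be the exceptional divisor of a ray if there is one, and any prime divisor otherwise. Run a $(-E)$-minimal model program with scaling of $L$. Its rays are $K$-negative and positive on $E$, and the first one is small. Suppose that the first step which is not a flip contracts a divisor $T^+$. By Lemma~\ref{lem:div}, $T$ misses the flipping curves and is the exceptional divisor of a ray of $X$. So $T=E$ or $T\cap E=\emptyset$. In neither case is $E$ positive on a curve of $T$.
\end{proof}

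\begin{lemma}\label{lem:curvebase}
$B$ is not a curve.
\end{lemma}

\begin{proof}
Otherwise $\rho(X)=2$. The general fibre $G^+$ is a Du Val del Pezzo surface of some degree $d$. The numbers $m_i=-G\cdot C_i$ and $G^+\cdot Z_i=\delta_im_i$ are positive integers. Set $v=\sum\delta_im_i$. By~\eqref{eq:cubic}, \eqref{eq:hodge} and Lemma~\ref{lem:free},
\[n:=L^2G=d-v,\qquad q:=LG^2=\textstyle\sum\delta_im_i^2\ge v,\qquad 8q\le qL^3<n^2 ,\]
and $q$ is even. In particular $n\ge5$.

Let $v=1$. Then the base scheme of $|L^+|$ meets $G^+$ in one reduced smooth point $x$. So $G^\nu$ is the blow-up of $x$, and its exceptional curve $\sigma$ maps isomorphically onto $C_1$. If $G^+\not\cong\PP^2$, then a curve of degree at most two passes through $x$. Its strict transform is negative on $L-2\sigma$. By Lemma~\ref{lem:tangent} and very ampleness, it maps into $C_1$, which is false. So $G^+\cong\PP^2$.

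For $v\ge2$ we have $d\ge7$. The generic fibre has class group of rank one, so $G^+$ is a plane or a quadric. The hyperplane class is defined over $\CC(t)$, the fibres of $g$ are integral, and $L$ is indivisible.

If $G^+$ is a quadric, then $M=(L-G)/2$ is an integral class. The inequalities give $v=2$ and $n=6$. As $LM^2$ is even, $L^3+q\equiv4\pmod8$. So $(q,L^3)=(2,10)$ or $(4,8)$.

If $G^+$ is a plane, then $(L\mp G)/3$ is integral for one of the signs. So $n\equiv\pm q\pmod3$ and $L^3\equiv\pm2n-q\pmod{18}$. The solutions $(n,q,L^3)$ are $(8,2,14)$ and $(7,4,10)$, where we set $M=(L-G)/3$, and $(7,2,20)$, where we set $M=(L-2G)/3$.

In all five cases $LM^2=0$ and $L^2M\in\{1,2\}$. By Riemann--Roch, the K3 surface $S$ is covered by curves of degree at most two. This contradicts very ampleness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
It remains to exclude that $B$ is a surface. Then $B$ is $\QQ$-factorial, rational and of Fano type, and $g$ is equidimensional. For a Weil divisor $h$ on $B$, let $h_X$ be the transform of $g^*h$ on $X$. Set $\beta_i=g_*Z_i$.

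\smallskip\noindent\emph{Step 1: the $\beta_i$ are pairwise disjoint, they miss the discriminant curve of $g$, and}
\begin{equation}\label{eq:beta}
h\cdot\beta_i=-\delta_i\,(h_X\cdot C_i)\in\delta_i\ZZ,\qquad (K_B+\beta_i)\cdot\beta_i=-\delta_i .
\end{equation}
A fibre, viewed as a limit of general fibres, is a cycle of $L^+$-degree two. Each component has degree at least one, and greater than one if it meets the flipped locus. So a fibre meeting the flipped locus is an irreducible curve $\gamma^+$ of multiplicity one, and $L\cdot\gamma=1$. In particular it is not a limit of degenerate conics. The general $S$ contains none of these curves $\gamma$, so $S^+\to B$ is finite of degree two near the $\beta_i$. For a given $\gamma$, the general $S$ meets $\gamma$ away from the $C_j$. So $\gamma^+$ meets the flipped locus in a single point, and $S^+\to B$ is a local analytic isomorphism at this point. Thus the $\beta_i$ are disjoint.

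We may assume that $S^+\to B$ is a local isomorphism at those finitely many points of the flipped locus which are singular on $X^+$ or lie over singular points of $B$. At any other point, $Z_i$ is the Cartier divisor cut out by $S'^+$, and it meets the fibre in a reduced point. Hence $Z_i\to\beta_i$ is an isomorphism of schemes. In the Riemann--Roch formula for a Weil divisor on a normal surface, the correction terms depend only on the analytic germs and vanish where the divisor is Cartier~\cite{Bl}. So they agree for $Z_i$ and $\beta_i$, and $Z_i^2=(K_B+\beta_i)\cdot\beta_i$. Together with~\eqref{eq:z}, this proves~\eqref{eq:beta}.

\smallskip\noindent\emph{Step 2: $B$ has no curve $\Gamma$ with $\Gamma^2<0$.} Otherwise $\rho(X)\ge3$. Let $T\subset X$ be the prime divisor over $\Gamma$. By Lemmas~\ref{lem:div} and~\ref{lem:cones}, it is a quadric cone, and $T$ is negative on all its curves. But $T^+$ is trivial on the fibres of $g$. By~\eqref{eq:curve}, the general fibre over $\Gamma$ meets some $Z_i$ with $T\cdot C_i>0$. So $C_i$ is the curve of Lemma~\ref{lem:cones}. As $S$ has an $A_1$ point on $C_i$, the support of $Z_i$ is irreducible. Hence $\eta=\beta_i/\delta_i$ is a multiple of $\Gamma$. We have $g^*\Gamma=T^+$ and $\eta\cdot\Gamma=-1$. Formula~\eqref{eq:cubic} for $L,T,T$ gives $2\Gamma^2=-2-\delta_i$. Thus $-1<\eta^2=1/\Gamma^2<0$. However, $\eta$ has integer degree on all Weil divisors. So its pullback to a resolution lies in the unimodular Picard lattice, and $\eta^2\in\ZZ$.

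\smallskip\noindent\emph{Step 3: $r=1$, $B=\PP^2$ and $\beta_1$ is a conic.} If $\beta_1^2=0$, then $\beta_1$ is numerically $\lambda$ times a fibre of a ruling of $B$. Then $\delta_1=2\lambda$, and a section $h$ of the ruling violates~\eqref{eq:beta}. So $\beta_1$ is ample. By Step~1, $r=1$ and there is no discriminant curve. We drop the index.

On a resolution of $B$, the Brauer class of the generic conic can ramify only along trees of rational curves. By the Artin--Mumford sequence~\cite{AM}, it is trivial. So some divisor $\xi$ has degree one on the fibres. The class $h_0=-(K_B+\beta)$ has $(h_0)_X\cdot C=-1$, so~\eqref{eq:cubic} gives $\delta=-(h_0)_X^3\in\ZZ$. Applying~\eqref{eq:cubic} to $\xi,h_X,h'_X$ now shows that $h\cdot h'\in\ZZ$ for all Weil divisors $h,h'$. Hence their pullbacks to a resolution are integral classes. As $B$ has rational singularities and $\Cl(B)\subset\Cl(X)$ is torsion-free, $B$ is locally factorial. By Step~2 it is one of the surfaces in Lemma~\ref{lem:surface}. The number $\delta=-(K_B+\beta)\cdot\beta$ is positive and even, and it divides $\beta$. On these surfaces, the only such $\beta$ is a conic in $\PP^2$, with $\delta=2$.

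\smallskip\noindent\emph{Step 4.} Now $g$ is a $\PP^1$-bundle. Let $h\in\Pic(X)$ come from a line. We have $h\cdot C=-1$, and~\eqref{eq:cubic} gives $L^2h=10$ and $Lh^2=4$. So $L^3\le24$ by~\eqref{eq:hodge}. As $L$ is indivisible, $F=(L-h)/2$ is integral. Then $X^+=\PP(\mathcal E)$ with $\mathcal E=g_*\OO(F^+)$ and $c_1(\mathcal E)=2$. From $L^3-2=(L^+)^3=62-8c_2(\mathcal E)$ we get $\chi(\mathcal E)=L^3/8-1$.

The section $Z$ over $\beta$ defines a quotient of $\mathcal E$, which is a line bundle of degree $-2$ on $\beta$. The kernel $\mathcal E'$ is a vector bundle with
\[c_1(\mathcal E')=0,\qquad 2-c_2(\mathcal E')=\chi(\mathcal E')=L^3/8 .\]
Since $L^2(F-h)<0$, the bundle $\mathcal E'(-1)$ has no sections. So $H^2(\mathcal E')=0$ and $h^0(F)\ge h^0(\mathcal E')\ge L^3/8$. A non-zero section of $\mathcal E'$ has isolated zeros, so $c_2(\mathcal E')\ge0$. Also $L^2F=(L^3-10)/2$ is positive. Thus $L^3=16$.

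It follows that $h^0(F)\ge2$, $L^2F=3$ and $LF^2=0$. The members of $|F|$ are irreducible, because $F-h$ is not effective. So they are pairwise disjoint, and $X$ has a ray of fibre type. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
We show by induction on $\rho(X)$ that $X$ is regularly smoothable or as in Proposition~\ref{prop:dp}. Since a regularly smoothable $X$ has no small ray, this gives (1) and (2).

If $X$ is not primitive, let $X\to Y$ be a corresponding contraction. By Proposition~\ref{prop:rho1}, or by induction and Lemma~\ref{lem:noblowup}, $Y$ is regularly smoothable. So is $X$, by Proposition~\ref{prop:blowup}.

If $X$ is primitive, then it has a ray of fibre type by Theorem~\ref{thm:fibre}. If it has one of type (C), then Proposition~\ref{prop:conic} applies. Otherwise it has one of type (D), and $\rho(X)=2$. The second contraction has no two-dimensional fibre, and it is not of type (E) by Lemma~\ref{lem:indexone}. So it is small.

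The remaining assertions are Propositions~\ref{prop:exist} and~\ref{prop:nonsmooth} below.
\end{proof}

\section{Classification list}\label{sec:list}

Grade $\CC[T_1,\dots,T_6]$ by $\deg(T_i)=w_i\in\ZZ^2$, and consider the toric fourfold with this Cox ring and nef cone ${\rm cone}(w_1,w_3)$. Each variety below is a hypersurface $g=0$ of degree $\mu$ in the smooth locus of this fourfold. The pair $(T_1:T_2)$ defines a del Pezzo fibration of degree $d$. The hypersurface is singular along the section $T_4=T_5=T_6=0$, which is the only curve contracted by $w_3$.

\begin{classlist}\label{list}
Locally factorial Fano threefolds with a small contraction. The last column gives one equation of each type, where the $f_k$ are general forms of degree $k$ in $T_5,T_6$.
\begin{center}\small\setlength{\tabcolsep}{3pt}
\begin{tabular}{ccccccl}
\toprule
ID & $[w_1,\dots,w_6]$ & $\mu$ & $-K_X$ & $-K_X^3$ & $d$ & \multicolumn{1}{c}{$g$}\\
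\midrule
$1$ & $\left[\begin{smallmatrix}1&1&1&1&0&0\\0&0&1&2&1&1\end{smallmatrix}\right]$ & $(2,4)$ & $(2,1)$ & $10$ & $2$ & $T_4^2+T_3^2f_2+T_1(T_3f_3+T_2f_4)$\\[5pt]
$2$ & $\left[\begin{smallmatrix}1&1&2&1&0&0\\0&0&1&2&1&1\end{smallmatrix}\right]$ & $(2,4)$ & $(3,1)$ & $14$ & $2$ & $T_1T_2T_6^4+T_3T_5^3+T_4^2$\\[5pt]
$3$ & $\left[\begin{smallmatrix}1&1&1&0&0&0\\0&0&1&1&1&1\end{smallmatrix}\right]$ & $(1,3)$ & $(2,1)$ & $16$ & $3$ & $T_1T_4^3+T_2T_5^3+T_3T_6^2$\\[5pt]
$S$, $a\ge2$ & $\left[\begin{smallmatrix}1&1&a&2&3&0\\0&0&1&2&3&1\end{smallmatrix}\right]$ & $(6,6)$ & $(a+1,1)$ & $2a+2$ & $1$ & $T_1^5T_2T_6^6+T_4^3+T_5^2$\\
\bottomrule
\end{tabular}
\end{center}
\end{classlist}

\begin{proposition}\label{prop:exist}
The equations in the list define locally factorial Fano threefolds. Members with canonical singularities exist for nos.~$1$, $2$, $3$ and for the series with $a\le6$, but not for $a\ge7$.
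\end{proposition}

\begin{proof}
An open subset of $V(g)\subset\CC^6$ is a $(\CC^*)^2$-torsor over $X$, and $-K_X$ is ample by adjunction. So it suffices to show that $R=\CC[T_1,\dots,T_6]/(g)$ is factorial. For the trinomials this holds by~\cite[Thm.~1.1]{HH}, since the greatest common divisors of the three exponent vectors are pairwise coprime. For no.~1, set $P=T_3f_3+T_2f_4$. The ring $R[1/P]$ is a localized polynomial ring. Moreover, $P$ is prime in $R$, because $f_2$ is not a square. So Nagata's criterion applies.

By Bertini's theorem and a check along the base locus, the singularities of no.~1 are a curve of $A_1$ points and four nodes. The trinomials of nos.~2 and~3 have platonic exponents. So has $T_1^{6-a}T_3T_6^5+T_4^3+T_5^2$ for $a\le6$, which again defines a factorial ring. These varieties are therefore log terminal~\cite{ABHW}, hence canonical. For $a\ge7$ the variable $T_3$ cannot occur in $g$, so the general fibre is an elliptic cone.
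\end{proof}

\begin{proposition}\label{prop:nonsmooth}
A variety $X$ from the list is smoothable if and only if it belongs to the series, $a=2$ holds and its general fibre is an elliptic cone.
\end{proposition}

\begin{proof}
Consider a deformation $X_t$ over a disc. Since $H^2(\OO_X)=H^1(F)=0$, the fibration extends, and the fibres stay integral. So $X_t$ has equations as in Construction~\ref{con:forms}. By semicontinuity, its numbers $c_i=a_i-1$ are non-negative and have the same sum as for $X$. If they agree with those of $X$, then $X_t$ is singular along a section. For nos.~1 and~3 there is no other possibility. For no.~2, the only other one is $(1,1,2)$. Then $z_2^2$ divides $g$, and $X_t$ is singular.

For the series, let $c_0\ge1$ and $c_0+c_1=a$. The form $g_k$ has class $k(L-aF)$. If $a\ge3$, then $g_k$ is a constant multiple of $z_1^k$, and $X_t$ is singular. Let $a=2$. Then $c_0=c_1=1$, and $g_4,g_6$ are forms with constant coefficients in a basis $u_0,u_1$ of $H^0(L-2F)$. This basis specializes to $T_1T_6,T_2T_6$. So $T_3$ does not occur in the Weierstrass equation of $X$, which means that the general fibre is an elliptic cone.

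Conversely, suppose that $g_4,g_6$ are forms in $T_1T_6,T_2T_6$. Deform $f_*\OO(L)=\OO(1)\oplus\OO(3)$ to $\OO(2)^2$. The sections $T_1T_6,T_2T_6$ extend, so $X$ deforms to the product of $\PP^1$ with a sextic in $\PP(1,1,2,3)$. Deforming the coefficients of $g_4,g_6$ at the same time gives a smoothing.
\end{proof}

We close with a comparison to earlier lists.

\begin{remark}
Every type except possibly no.~1 has a member with a torus action of complexity one. These members are divisors in fourfolds of~\cite{BM}. Setting $T_3=0$ in the series S5 and in no.~229 of that paper gives our series and our no.~3. Setting $T_4=T_1T_2T_7$ in no.~370 gives our no.~2. For toric Fano threefolds, obstructions to smoothing along curves of $A_n$ points were found by Petracci~\cite{Pe}.
\end{remark}

\begin{remark}
For the series, $|-K_X|$ has the base curve $T_3=T_6=0$ and maps $X$ onto the smooth scroll $\mathbb F_a$. So the canonical members with $2\le a\le6$ are missing from the list in~\cite[Thm.~1.1]{JR}, where the only smooth scrolls are $\mathbb F_0$ and $\mathbb F_1$. The treatment of smooth scrolls there rules out small contractions by a result which does not apply to curves in the singular locus. Lemma~\ref{lem:free} does not use that part of~\cite{JR}.
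\end{remark}

\end{document}
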